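\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\UD}{\dot{\mathbf U}}
\newcommand{\SD}{\dot{\mathbf S}}
\newcommand{\Ucat}{\mathcal U}
\newcommand{\Scat}{\mathcal S}
\newcommand{\ScatD}{\dot{\mathcal S}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\fbim}{\mathcal F_{Bim}}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Categorified $q$-Schur algebras of arbitrary type and their 2-morphisms}
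\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every symmetrizable Kac--Moody algebra and over every field, we show that the Schur quotients of the Khovanov--Lauda--Rouquier 2-category categorify the integral generalized $q$-Schur algebras, and we determine the graded dimensions of all their 2-morphism spaces. In type $A$ this sharpens a theorem of Mackaay, Sto\v si\'c and Vaz. It implies that the 2-representation of their 2-category $\Scat(n,d)$ on bimodules is always faithful, and is full exactly when $n>d$.
\end{abstract}
\maketitle

\section{Introduction}

The $q$-Schur algebra $S_q(n,d)$ governs the polynomial representations of degree $d$ of quantum $\mathfrak{gl}_n$. One obtains it from Lusztig's idempotented quantum group by deleting the weights which do not occur in those representations. The same recipe applies to a symmetrizable Kac--Moody algebra $\g$ and a saturated set $\pi$ of dominant weights. It produces the {\em generalized $q$-Schur algebra} $\SD(\pi)$, studied in finite type by Doty~\cite{D}.

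Mackaay, Sto\v si\'c and Vaz applied this recipe to the 2-category $\Ucat$ of Khovanov and Lauda, for $\g=\mathfrak{gl}_n$ and over $\mathbb Q$. Their main theorem \cite[Theorem 7.11]{MSV} says that the Grothendieck algebra of the quotient $\Scat(n,d)$, tensored with $\mathbb Q(q)$, is $S_q(n,d)$. The 2-category $\Scat(n,d)$ acts on singular Soergel bimodules. Webster~\cite{W2} identified the integral Grothendieck algebra of these bimodules over any field, and proved that the action becomes full when extra bubbles are added. Mackaay and Thiel~\cite{MT} categorified affine $q$-Schur algebras in a similar way.

These results do not determine the size of the quotient. For $\Ucat$ itself the categorification theorem has a second half, which computes the graded dimensions of the 2-morphism spaces by a semilinear form \cite{KL3,W3}. For $\Scat(n,d)$ this half was left open in \cite[\S\S5.2, 7.1]{MSV}, where it is pointed out that the usual basis diagrams become linearly dependent.

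We prove both halves for every $\g$, every saturated $\pi$ (Definition~\ref{def:sat}) and every field. Our main result, Theorem~\ref{thm:main}, says that the quotient $\Scat(\pi)$ of $\Ucat$ satisfies $K_0(\ScatD(\pi))\cong\SD(\pi)$ over $\mathbb Z[q,q^{-1}]$, and that for $1$-morphisms $x,y\colon\mu\to\mu'$
\[
\dim_q\HOM_{\Scat(\pi)}(x,y)=\sum_{\lambda\in\pi,\ \lambda\ge\mu}
\frac{q^{(\lambda-\mu,\lambda+\mu)}\,\chi_\lambda([x^*y])}
{\prod_i\prod_{s=1}^{\langle i,\lambda\rangle}(1-q_i^{2s})}.
\]
Here $x^*$ is the right adjoint of $x$, and $\chi_\lambda$ is an explicit combination of traces on irreducible modules. We also obtain the following.
\begin{itemize}
\item The summands above are the graded dimensions of the layers of a filtration. Each layer is a twisted cocenter of a cyclotomic KLR algebra.
\item The 2-representation of $\Scat(n,d)$ on bimodules is faithful for all $n$ and $d$. Hence so are the 2-functors $\Scat(n,d)\to\Scat(m,d)$, as conjectured in \cite{MSV}.
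\item We determine the bubble algebras of $\Scat(n,d)$, and disprove the freeness conjecture \cite[Conjecture 5.6]{MSV}.
\end{itemize}
All our weights lie in the Tits cone, so the level zero quotients of \cite{MT} are not covered.

The statement about $K_0$ follows rather quickly from the cyclotomic categorification theorem \cite{KK,W1}. The filtration is of the kind introduced by Rouquier~\cite{R}. The difficulty is to compute the cocenters and to show that they inject into the layers. Both follow from the exactness of one complex, which we prove by a depth argument.

The closest earlier work on these cocenters is \cite{BHLW1,SVV}, which identifies them with Weyl modules of current algebras in type $ADE$ and characteristic zero. See \cite{HMSW} for recent results on the related centers of cyclotomic Hecke algebras. Our formula was suggested by an identity of Cherednik and Feigin~\cite{CF} and by its interpretation, due to Kato and Loktev~\cite{KaL}, as a Weyl filtration of level one modules.

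\medskip
The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec:alg} treats the algebras $\SD(\pi)$ and defines the semilinear form.
\item Section~\ref{sec:cat} introduces $\Scat(\pi)$, cyclic functors and the complex $\Theta$.
\item Section~\ref{sec:cocenter} proves the exactness statement and computes the cocenters.
\item Section~\ref{sec:main} proves the main theorem.
\item Section~\ref{sec:bim} returns to $\Scat(n,d)$.
\end{itemize}

\section{Generalized $q$-Schur algebras}\label{sec:alg}

\subsection{The algebra $\SD(\pi)$}
Let $\g$ have index set $I=\{1,\dots,r\}$, weight lattice $X$, dominant weights $X^+$, Weyl group $W$ and linearly independent simple roots $\alpha_i$. Write $\langle i,\mu\rangle$ for the value of $\mu$ on the $i$th simple coroot. Put $(\alpha_i,\mu)=d_i\langle i,\mu\rangle$ and $q_i=q^{d_i}$, where the $d_i$ are symmetrizing integers. For $\beta=\sum\beta_i\alpha_i$ in $Q_+=\sum\mathbb N\alpha_i$, put $|\beta|=\sum\beta_i$. We write $\mu\le\lambda$ if $\lambda-\mu\in Q_+$, and $(p)_m=(1-p)\cdots(1-p^m)$.

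Let $\UD$ be the idempotented quantum group over $\bA=\mathbb Z[q,q^{-1}]$, with divided powers~\cite{Lu}. Let $V_\lambda$ be the irreducible module of highest weight $\lambda\in X^+$ over $\mathbb Q(q)$.

\begin{defn}\label{def:sat}
A set $\pi\subset X^+$ is {\em saturated} if it contains every dominant weight below any of its elements, and $\{\lambda\in\pi:\lambda\ge\mu\}$ is finite for each $\mu\in X$. We put $\SD(\pi)=\UD/(1_\mu:\mu\notin W\pi)$.
\end{defn}

The finiteness condition is automatic if $\pi$ is finite, or is generated by finitely many weights. Since $w\lambda\le\lambda$ for $\lambda\in X^+$, only finitely many elements of $W\pi$ lie above a given weight. The set $W\pi$ contains the weights of $V_\lambda$ for $\lambda\in\pi$. If $\lambda$ is maximal in $\pi$, then it is maximal in $W\pi$ and $\pi\setminus\lambda$ is saturated. The next lemma is standard in finite type.

\begin{lem}\label{lem:alg}
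If $\lambda$ is maximal in $\pi$, then $\SD(\pi)/(1_\lambda)=\SD(\pi\setminus\lambda)$. The algebra $\SD(\pi)$ acts faithfully on $\bigoplus_{\lambda\in\pi}V_\lambda$.
\end{lem}
\begin{proof}
Let $\lambda$ be maximal and $\mu=w\lambda$, with $m=\langle i,\mu\rangle>0$. Then $w^{-1}\alpha_i$ is a positive root. So for $t>0$ neither $\mu+t\alpha_i$ nor $s_i\mu-t\alpha_i$ lies in $W\pi$. The commutation formula for divided powers gives $F_i^{(m)}1_\mu E_i^{(m)}=1_{s_i\mu}$. Such steps lead from $\lambda$ to every element of $W\lambda$, which proves the first claim.

The module $\SD(\pi)1_\lambda$ is a quotient of $\mathbf U^-_\bA/\sum_{i,\,m>\langle i,\lambda\rangle}\mathbf U^-_\bA F_i^{(m)}$. This is the integral form of $V_\lambda$ \cite[Chapter 14]{Lu}, onto which $\SD(\pi)1_\lambda$ maps. So the two are equal. Likewise $1_\lambda\SD(\pi)$ is a lattice in the restricted dual of $V_\lambda$. Hence $\SD(\pi)1_\lambda\otimes_\bA1_\lambda\SD(\pi)$ embeds in $\operatorname{End}(V_\lambda)$, and the ideal $(1_\lambda)$ acts faithfully on $V_\lambda$. Faithfulness for elements of $\SD(\pi)1_\mu$ follows by induction on the size of $\{\lambda\in\pi:\lambda\ge\mu\}$.
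\end{proof}

\subsection{A semilinear form}
For $\lambda\in X^+$ define the formal series
\begin{equation}\label{eq:P}
N_\lambda=\sum_{\beta^1\ge\beta^2\ge\cdots}q^{2(\beta^1,\lambda)}
\prod_{s\ge1}\frac{q^{-(\beta^s,\beta^s)}e^{-\beta^s}}{\prod_i(q_i^{-2})_{\beta^s_i-\beta^{s+1}_i}},
\qquad P_\lambda=e^\lambda\frac{N_\lambda}{N_0}.
\end{equation}
The sum is over the decreasing sequences in $Q_+$ which are eventually zero. In symmetric type $P_\lambda$ is, up to normalization, Hausel's generating function for the Betti numbers of quiver varieties~\cite{H}. Proposition~\ref{prop:char} will show that
\[
P_\lambda=\sum_{\nu\in X^+,\ \nu\le\lambda}m_{\lambda\nu}\ch V_\nu\qquad\text{with } m_{\lambda\nu}\in\bA.
\]
For $a\in1_\mu\UD1_\mu$ we define $\chi_\lambda(a)=\sum_\nu m_{\lambda\nu}\tr(a,V_\nu)$, which is a finite sum.

Let $\tau$ be the antilinear anti-automorphism of $\UD$ which fixes each $1_\mu$ and has $\tau(E_i1_\mu)=q_i^{-1-\langle i,\mu\rangle}1_\mu F_i$ and $\tau(1_\mu F_i)=q_i^{1+\langle i,\mu\rangle}E_i1_\mu$.

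\begin{defn}
For $a,b\in1_{\mu'}\SD(\pi)1_\mu$, put
\[
\langle a,b\rangle_\pi=\sum_{\lambda\in\pi,\ \lambda\ge\mu}
\frac{q^{(\lambda-\mu,\lambda+\mu)}}{\prod_i(q_i^2)_{\langle i,\lambda\rangle}}\,\chi_\lambda(\tau(a)b).
\]
\end{defn}

\section{The 2-categories $\Ucat$ and $\Scat(\pi)$}\label{sec:cat}

\subsection{Definitions and known results}
Fix a field $\kk$ and any homogeneous KLR parameters $Q_{ij}(u,v)$ over $\kk$, as in \cite[\S3]{KK}. Let $R_\beta$ be the KLR algebra of weight $\beta\in Q_+$, with dots $x_a$ and crossings $\psi_a$.

For $\lambda\in X^+$, let $A_\lambda$ be the polynomial ring on the coefficients of generic monic polynomials $a_i(u)$ of degree $\langle i,\lambda\rangle$. It is graded so that $\dim_qA_\lambda=1/\prod_i(q_i^2)_{\langle i,\lambda\rangle}$. Let $\check R^\lambda_\beta$ be the quotient of $A_\lambda\otimes R_\beta$ in which $a_i(x_1)=0$ whenever the first strand has color $i$. It is finite over $A_\lambda$, and $R^\lambda_\beta=\kk\otimes_{A_\lambda}\check R^\lambda_\beta$ is the usual cyclotomic quotient.

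Let $\Ucat$ be the corresponding 2-category, in the cyclic form of \cite{BHLW2}, so that isotopic diagrams are equal. Its $1$-morphisms are sums of shifts of {\em words} in the $\cE_i$ and $\cF_i$. The {\em labels} of a word are the weights through which it passes. We write $\HOM$ for the graded space of 2-morphisms of all degrees, and a dot for the Karoubi envelope. We use the following facts.

\begin{enumerate}
\item[(U1)] The spaces $\HOM(x,y)$ are finite-dimensional in each degree. We have $\cE_i\cF_j\cong\cF_j\cE_i$ for $i\ne j$. One of $\cE_i\cF_i1_\mu$ and $\cF_i\cE_i1_\mu$ is the direct sum of the other and $|\langle i,\mu\rangle|$ shifts of $1_\mu$. The larger one is $\cF_i\cE_i1_\mu$ if $\langle i,\mu\rangle<0$. The natural map $\UD\to K_0(\dot\Ucat)$ is a surjective homomorphism, and right adjoints $x\mapsto x^*$ lift $\tau$ \cite{KL3}.

\item[(U2)] Let $b_{i,s}$ be the bubble with outer label $\mu$, inner label $\mu+\alpha_i$ and $s$ dots (a fake bubble if $s<0$). The series $b_i^\mu(u)=\sum_sb_{i,s}u^{-s-1}$ begins with a nonzero scalar times $u^{\langle i,\mu\rangle}$. The remaining coefficients, for all $i$, freely generate the commutative algebra $\END(1_\mu)$. Together with the dot $x$ they generate $\END(\cE_i1_\mu)$. On $\cE_i1_\mu$ the ratio $b_j^{\mu+\alpha_i}(u)/b_j^\mu(u)$ is a nonzero scalar times $(u-x)^2$ if $j=i$, and times $Q_{ji}(u,x)^{-1}$ otherwise. See \cite{KL3,BHLW2} and \cite[Theorem A]{W3}.

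\item[(U3)] For $\lambda\in X^+$, let $\cV_\lambda$ be the quotient of the 2-representation $\Ucat1_\lambda$ by the ideal generated by the $\cE_i1_\lambda$. Then $\dot\cV_\lambda$ is equivalent to the category of finitely generated graded projective modules over $\bigoplus_\beta\check R^\lambda_\beta$. Up to shifts, $\cF_i$ and $\cE_i$ act by induction and restriction. The Grothendieck group is the integral form of $V_\lambda$ \cite{KK,R,W1}.
\end{enumerate}
The independence of bubbles is proved in \cite{W3} when the $d_i$ are invertible. For other fields, lift the parameters to a discrete valuation ring of characteristic zero with residue field $\kk$. The diagrammatic proof that bubbles generate works over this ring, and they are independent over its fraction field. The statement then specializes to $\kk$.

\begin{defn}
The 2-category $\Scat(\pi)$ is the quotient of $\Ucat$ by the diagrams having a region whose label is not in $W\pi$.
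\end{defn}

For $\g=\mathfrak{gl}_n$ and $\pi$ the set of partitions of $d$ with at most $n$ parts, this is $\Scat(n,d)$. If $\lambda\in\pi$, then $\Scat(\pi)$ acts on $\cV_\lambda$. If $\lambda$ is maximal, then also $\cE_i1_\lambda=0$ in $\Scat(\pi)$, so
\begin{equation}\label{eq:top}
\Scat(\pi)1_\lambda=\cV_\lambda.
\end{equation}

\subsection{Cyclic functors}
The following is a weak form of the notion of a shadow~\cite{PoS}.

\begin{defn}
A {\em cyclic functor} $M$ on $\Scat(\pi)$ consists of graded linear functors from the categories $\Scat(\pi)(\mu,\mu)$ to graded vector spaces, together with homogeneous {\em rotation} isomorphisms $M(yx)\cong M(xy)$.
\end{defn}

Such functors extend to Karoubi envelopes. The first example is $L_\pi(x)=\HOM_{\Scat(\pi)}(1_\mu,x)$, where rotation drags strands around the diagram. For $\lambda\in\pi$ the second is the {\em twisted cocenter}
\[
M_\lambda(x)=\Big(\bigoplus_{P\colon\lambda\to\mu}\HOM_{\cV_\lambda}(P,xP)\Big)\Big/\big(f\circ g-(xg)\circ f\big),
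\]
where $g\colon P\to P'$ and $f\colon P'\to xP$. Its rotation is $f\mapsto xf$, which is $A_\lambda$-linear of degree zero. The inverse is obtained by adjunction.

For a bimodule $N$ over an algebra $G$, put $\Tr(N)=N/[G,N]$. By (U3), $M_\lambda(x)$ is $\Tr$ of the $\check R^\lambda_{\lambda-\mu}$-bimodule by which $x$ acts.

\begin{lem}\label{lem:red}
Let $M$ be a cyclic functor, and let $x\colon\mu\to\mu$ be a word with a label $\kappa$. Then $M(x)\oplus Y\cong Y'$, where $Y$ and $Y'$ are finite sums of shifts of spaces $M(1_{\kappa'})$ with $\kappa'\ge\kappa$. For $M=M_\lambda$ this holds $A_\lambda$-linearly. Similarly, a trace on $\SD(\pi)$ with values in $\bA$ is determined by its values on the $1_\mu$.
\end{lem}
\begin{proof}
If $x$ is not empty, then some rotation of it contains $\cE_i\cF_j$. By (U1) it suffices to treat the word with these letters swapped and, if $i=j$, the word with them deleted. Both have a label $\ge\kappa$. Deleting shortens the word. Swapping raises one label, which can happen only finitely often within $W\pi$. So the process terminates. The same process evaluates a trace.
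\end{proof}

\subsection{The complex $\Theta$}
Let $\cF_i^{(k)}\subset\cF_i^k$ and $\cE_i^{(k)}\subset\cE_i^k$ be the images of the longest crossings. They are direct summands. Capping the two middle strands gives a sequence
\[
\Theta_i=\big(\cdots\xrightarrow{\partial}\cF_i^{(2)}\cE_i^{(2)}\xrightarrow{\partial}\cF_i\cE_i\xrightarrow{\partial}1\big),
\]
with $1$ in homological degree zero. We shift the gradings so that $\partial$ has degree zero. A crossing slides along two nested caps and has square zero, so $\partial^2=0$. On weights with $\langle i,\mu\rangle=0$ this is the complex of Chuang and Rouquier~\cite{CR}.

Let $\Theta$ be the total complex of $\Theta_1\Theta_2\cdots\Theta_r$. Its term of degree $k$ is the sum, over $\zeta\in Q_+$ with $|\zeta|=k$, of
\[
\Theta^\zeta=\cF_1^{(\zeta_1)}\cE_1^{(\zeta_1)}\cdots\cF_r^{(\zeta_r)}\cE_r^{(\zeta_r)}.
\]
For $\zeta\ne0$, the term $\Theta^\zeta1_\nu$ is a summand of a word with a label $>\nu$.

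\section{Cocenters of cyclotomic KLR algebras}\label{sec:cocenter}

Fix $\lambda\in X^+$. In this section we show that $M_\lambda(\Theta1_\nu)$ is exact for $\nu\ne\lambda$, and we compute $M_\lambda$.

\subsection{Four towers of algebras}
Add a vertex $\infty$ to $I$, with $(\alpha_\infty,\alpha_\infty)=2$ and $(\alpha_i,\alpha_\infty)=-(\alpha_i,\lambda)$. Choose $Q_{i\infty}$ so that $Q_{i\infty}(u,0)=u^{\langle i,\lambda\rangle}$. For $\beta\in Q_+$, let $T_\beta$ be the quotient of $R_{\beta+\alpha_\infty}$ by the dot on the $\infty$-strand, which is central. This is the algebra $\tilde T^\lambda$ of \cite{W1}. The KLR basis theorem and the Mackey filtration pass to $T_\beta$. Both $R_\beta$ and $T_\beta$ are finite over the central polynomial ring $Z_\beta$ of polynomials symmetric in the dots of each color $i\in I$.

Let $G$ be one of $R$, $T$, $R^\lambda$, $\check R^\lambda$. For $i\in I$, let $e_i\in G_\beta$ be the idempotent which requires the last strand to have color $i$. Restriction and induction are the bimodules $E_i=e_iG_\beta$ and $F_i=G_\beta e_i$. Words in them are tensor products, and we write $w1_\beta$ if the algebra acting on the right is $G_\beta$.

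Let $\psi_{(k)}$ be the longest crossing of the last $k$ strands, all colored $i$. Put $E_i^{(k)}=\psi_{(k)}G_\beta$ and $F_i^{(k)}=G_\beta\psi_{(k)}$. Then $E_i^k$ and $F_i^k$ are sums of copies of these, with graded multiplicity $(q_i^2)_k/(1-q_i^2)^k$. In this section divided powers are normalized in this way. The complex $\Theta_i$ makes sense for each tower, with
\[
F_i^{(k)}E_i^{(k)}=G_\beta\psi_{(k)}\otimes_{G_{\beta-k\alpha_i}}\psi_{(k)}G_\beta,\qquad\partial(u\otimes v)=u\otimes v.
\]
Put $C(G_\beta)=\Tr(\Theta1_\beta)$. Thus $M_\lambda(\Theta1_{\lambda-\beta})=C(\check R^\lambda_\beta)$.

For $G=R$ or $T$ there are split exact sequences of bimodules
\begin{equation}\label{eq:boson}
0\to\delta_{ij}\,G_\beta\otimes\kk[x]\to E_iF_j1_\beta\to q^{-(\alpha_i,\alpha_j)}F_jE_i1_\beta\to0,
\end{equation}
see \cite[\S3]{KK}. The first term consists of the diagrams whose last strand crosses nothing. Both maps commute with the dot on $E_i$, which acts on the first term by $x$. The splitting need not commute with it.

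Let $\cB$ be the $\mathbb Q(q)$-algebra spanned by the words $w1_\beta$, where words leaving $Q_+$ are zero, modulo
\[
E_iF_j=q^{-(\alpha_i,\alpha_j)}F_jE_i+\frac{\delta_{ij}}{1-q_i^2}.
\]
Define $\cB^\lambda$ likewise with the last term multiplied by $1-K_i^2$, where $K_i1_\beta=q^{(\alpha_i,\lambda-\beta)}1_\beta$. Put $t_G(w)=\dim_q\Tr(w)\in\mathbb Q((q))$ if the source and target of $w$ agree, and $t_G(w)=0$ otherwise. By \eqref{eq:boson}, $t_R$ and $t_T$ are traces on $\cB$. By the commutation isomorphisms of \cite[\S5]{KK}, $t_{R^\lambda}$ is a trace on $\cB^\lambda$.

A nonempty word from $\beta$ to $\beta$ has a rotation containing $E_iF_j$. Swapping or deleting these letters lowers the sum of the heights of the labels. We call the resulting induction {\em straightening}. It shows that a trace on $\cB$ is determined by its values on the $1_\beta$.

\begin{lem}\label{lem:depth}
For $G=R$ or $T$, the $Z_\beta$-module $\Tr(\Theta^\zeta1_\beta)$ is finitely generated and has depth at least $|\zeta|$.
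\end{lem}
\begin{proof}
It is a summand of $\Tr(w)$, where $w=F_1^{\zeta_1}E_1^{\zeta_1}\cdots F_r^{\zeta_r}E_r^{\zeta_r}1_\beta$. The latter is a cyclic tensor product of $2r$ summands of $G_\beta$. A symmetric polynomial in the dots of color $j$ passes through every tensor sign except the one between $F_j^{\zeta_j}$ and $E_j^{\zeta_j}$. So it acts in the same way on all the factors. Therefore $\Tr(w)$ is a quotient of their tensor product over $Z_\beta$, and is finitely generated.

For any word $w'$ with equal source and target, $\Tr(w')$ is free over the polynomial ring in the dots on its letters $E$. This follows by straightening, because \eqref{eq:boson} is split and so remains exact under tensor products and $\Tr$. Hence $\Tr(w)$ has a regular sequence of $|\zeta|$ commuting $Z_\beta$-linear operators of positive degree. The module is finite over $Z_\beta$, so adjoining these operators to $Z_\beta$ does not change its depth.
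\end{proof}

\begin{lem}\label{lem:low}
For $G=R^\lambda$ or $\check R^\lambda$ and $\beta\ne0$, the complex $C(G_\beta)$ is exact in degrees $0$ and $1$.
\end{lem}
\begin{proof}
We have $C_1=\bigoplus_ie_iG_\beta e_i/[G_{\beta-\alpha_i},e_iG_\beta e_i]$. Define $s\colon G_\beta\to C_1/\partial C_2$ by $s(a)=\sum_i[e_iae_i]_i$. If $s$ kills $[g,a]$ for all $a$ and all generators $g$, then it induces an inverse of $C_1/\partial C_2\to C_0$.

Let $n=|\beta|$. The claim is clear for $g\in G_{\beta-\alpha_i}e_i$. It holds for $x_ne_i$, which differs from such an element by a central element times $e_i$. Now let $i\ne j$, $u\in e_iG_\beta e_j$ and $v\in e_jG_\beta e_i$. Then $[uv]_i-[vu]_j$ is a boundary from $\Tr(\Theta^{\alpha_i+\alpha_j})$. This deals with the last crossing when its colors differ.

Finally let $\psi$ be the last crossing with both colors equal to $i$. We may assume that both ends of $a$ have last colors $i,i$. Every $[\psi b\psi]_i$ is a boundary from $\Tr(\Theta^{2\alpha_i})$. On these strands $\psi x_{n-1}-x_n\psi=x_{n-1}\psi-\psi x_n=\epsilon$, a sign. Modulo boundaries,
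\[
[\psi a]_i=\epsilon[\psi a\psi x_{n-1}]_i=\epsilon[x_{n-1}\psi a\psi]_i=[a\psi]_i.\qedhere
\]
\end{proof}

\subsection{A filtration of $C(T_\beta)$}
We now use standard modules as in \cite{W1}. Below, $\Tr_R$ refers to the tower $R$, and $[m]$ raises the homological degree by $m$.

\begin{lem}\label{lem:filt}
We have
\begin{equation}\label{eq:tT}
t_T(1_\beta)=\sum_{0\le\gamma\le\beta}t_R(1_\gamma)\,t_{R^\lambda}(1_{\beta-\gamma}).
\end{equation}
The complex $C(T_\beta)$ has a finite filtration with layers
\begin{equation}\label{eq:layers}
q^{2(\eta,\lambda-\beta+\gamma)}\Tr_R(\Theta^\eta1_\gamma)[\,|\eta|\,]\otimes C(R^\lambda_{\beta-\gamma}),\qquad0\le\eta\le\gamma\le\beta.
\end{equation}
The layer with $\gamma=0$ is the top quotient. Those with $\gamma=\beta$ form a subcomplex $C'_\beta$, and for them the description is $Z_\beta$-linear.
\end{lem}
\begin{proof}
{\em Step 1: standard modules.}
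Let $\varepsilon_\gamma\in T_\beta$ be the idempotent which requires the strands before the $\infty$-strand to have weight $\gamma$. Let $J_m$ be the ideal generated by the $\varepsilon_\gamma$ with $|\gamma|\ge m$. The defining relations give $T_\beta/J_1=R^\lambda_\beta$.

Put $B_\gamma=R_\gamma\otimes R^\lambda_{\beta-\gamma}$. Let $\Delta_\gamma$ be the $(T_\beta,B_\gamma)$-bimodule obtained by inducing $B_\gamma$ from $R_\gamma\otimes T_{\beta-\gamma}$. Let $\Delta_\gamma^\flat$ be its mirror image, a $(B_\gamma,T_\beta)$-bimodule. As a right module, $\Delta_\gamma$ is free on the shuffles of the two blocks of strands. So $\varepsilon_{\gamma'}\Delta_\gamma=0$ unless $\gamma'\le\gamma$, and $\varepsilon_\gamma\Delta_\gamma=B_\gamma$. We have two further properties.
\begin{enumerate}
\item[(a)] $\Delta^\flat_{\gamma'}\otimes_{T_\beta}\Delta_\gamma$ is zero for $\gamma'\ne\gamma$, and is a quotient of $B_\gamma$ for $\gamma'=\gamma$. Indeed, it is a quotient of both $\varepsilon_{\gamma'}\Delta_\gamma$ and $\Delta^\flat_{\gamma'}\varepsilon_\gamma$.
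\item[(b)] Multiplication maps $\bigoplus_{|\gamma|=m}\Delta_\gamma\otimes_{B_\gamma}\Delta^\flat_\gamma$ onto $J_m/J_{m+1}$. It is well defined because the kernel of $R_\gamma\otimes T_{\beta-\gamma}\to B_\gamma$ lies in $J_{m+1}$.
\end{enumerate}
Together these give the inequality $\le$ in \eqref{eq:tT}. Conversely, the trace of left multiplication on $\Delta_\gamma$ is a map $\Tr(T_\beta)\to\Tr(B_\gamma)$. On $R_{\gamma'}\otimes R_{\beta-\gamma'}\subset\varepsilon_{\gamma'}T_\beta\varepsilon_{\gamma'}$ it vanishes unless $\gamma'\le\gamma$, and for $\gamma'=\gamma$ it is the natural surjection. By triangularity $\Tr(T_\beta)\to\bigoplus_\gamma\Tr(B_\gamma)$ is onto. This proves \eqref{eq:tT}.

{\em Step 2: one color.}
Fix $i$ and put $\mu=\lambda-\beta+\gamma$. Let $\sigma_m$ be the diagram which moves the last $m$ strands of the first block, all colored $i$, across the entire second block. Its degree is $m(\alpha_i,\mu)$. Let $U^k_m\subset E_i^{(k)}\Delta_\gamma=\psi_{(k)}\Delta_\gamma$ be the $T_{\beta-k\alpha_i}$-submodule generated by the spaces
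\[
\sigma_l\big(\psi_{(l)}R_\gamma\otimes\psi_{(k-l)}R^\lambda_{\beta-\gamma}\big),\qquad 0\le l\le\min(m,k).
\]
Then $U^k_k=E_i^{(k)}\Delta_\gamma$, and for $m\le k$ the rule $t\otimes v\mapsto t\sigma_mv$ gives
\begin{equation}\label{eq:mackey}
q^{m(\alpha_i,\mu)}\Delta_{\gamma-m\alpha_i}\otimes_B\big(E_i^{(m)}\boxtimes E_i^{(k-m)}\big)\cong U^k_m/U^k_{m-1}.
\end{equation}
Here $\Delta_{\gamma-m\alpha_i}$ and $B=B_{\gamma-m\alpha_i}$ are taken for $T_{\beta-k\alpha_i}$.

To see this, take the Mackey filtration of $E_i^k\Delta_\gamma$ \cite[Proposition 2.18]{KL1}. Its $m$th layer has $m$ of the last $k$ strands coming from the first block. Apply the exact functor $Y\mapsto\psi_{(k)}Y$ on nilHecke modules. If $Y$ is induced from a module $Y'$ over the nilHecke algebras on $m$ and $k-m$ strands, then the longest shuffle maps $(\psi_{(m)}\otimes\psi_{(k-m)})Y'$ bijectively onto $\psi_{(k)}Y$. That shuffle times the minimal double coset representative is $\sigma_m$, which gives \eqref{eq:mackey}.

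Since $\sigma_l$ does not depend on $k$, we have $U^k_m\subset U^{k-1}_m$. Filter $\Delta^\flat_{\gamma'}F_i^{(k)}$ in the mirror way. The tensor product of the two filtrations is then a filtration of $\Delta^\flat_{\gamma'}\Theta_i\Delta_\gamma$ by subcomplexes. By (a) and \eqref{eq:mackey}, a pair of layers $(m',m)$ contributes only if $\gamma'-m'\alpha_i=\gamma-m\alpha_i$. So the complex is zero unless $\gamma'-\gamma\in\mathbb Z\alpha_i$. For $\gamma'=\gamma$ its layers are quotients of the complexes
\begin{equation}\label{eq:onecolor}
q^{2m(\alpha_i,\mu)}F_i^{(m)}E_i^{(m)}[m]\boxtimes\Theta_i,\qquad m\ge0,
\end{equation}
by $u\otimes v\mapsto u\sigma_m^\flat\otimes\sigma_mv$. These are chain maps. In degrees $k>m$ both differentials are given by $u\otimes v\mapsto u\otimes v$, and in degrees below $m$ both complexes vanish.

{\em Step 3: all colors.}
Filter $C(T_\beta)$ by the sums of the images of
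\[
\Tr(J_{m_1}\otimes\Theta_1\otimes\cdots\otimes J_{m_r}\otimes\Theta_r),\qquad m_1+\dots+m_r\ge p.
\]
By (b) and right exactness, each layer is a quotient of a sum of cyclic tensor products of complexes $\Delta^\flat_{\gamma^i}\Theta_i\Delta_{\gamma^{i+1}}$, where $\gamma^{r+1}=\gamma^1$. Such a product vanishes unless $\gamma^i-\gamma^{i+1}\in\mathbb Z\alpha_i$ for all $i$. These differences sum to zero, so all $\gamma^i$ equal one $\gamma$. Refining by \eqref{eq:onecolor}, we get a filtration whose layers are quotients of \eqref{eq:layers}, in the asserted positions. For $\gamma=\beta$ all the maps are $Z_\beta$-linear.

{\em Step 4: dimensions.}
There is a homomorphism $\phi\colon\cB\to\cB\otimes\cB^\lambda$ with
\[
1_\beta\mapsto\sum_\gamma1_\gamma\otimes1_{\beta-\gamma},\qquad
E_i\mapsto1\otimes E_i+E_i\otimes K_i,\qquad
F_i\mapsto1\otimes F_i+F_i\otimes K_i.
\]
Indeed, the mixed terms in the relation cancel, and the others add up to $\delta_{ij}(1-K_i^2+K_i^2)/(1-q_i^2)$. By \eqref{eq:tT} the traces $t_T$ and $(t_R\otimes t_{R^\lambda})\phi$ agree on the $1_\beta$, so they are equal. The $q$-binomial theorem gives
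\[
\phi(E_i^{(k)})=\sum_mE_i^{(m)}\otimes E_i^{(k-m)}K_i^m,\qquad
\phi(F_i^{(k)})=\sum_mF_i^{(m)}\otimes K_i^mF_i^{(k-m)}.
\]
Hence
\[
t_T(\Theta^\zeta1_\beta)=\sum_{\gamma}\sum_{0\le\eta\le\zeta}q^{2(\eta,\lambda-\beta+\gamma)}\,t_R(\Theta^\eta1_\gamma)\,t_{R^\lambda}(\Theta^{\zeta-\eta}1_{\beta-\gamma}).
\]
So in each homological degree, $C(T_\beta)$ has the graded dimension of the sum of the complexes \eqref{eq:layers}. All the surjections in Step 3 are therefore isomorphisms.
\end{proof}

\subsection{Exactness and characters}
We use the acyclicity lemma of Peskine and Szpiro \cite[Lemme 1.8]{PS} in its graded form. Let $(D_j)_{j\ge0}$ be a bounded complex of finitely generated graded modules over a positively graded polynomial ring, with $\operatorname{depth}D_j\ge j$. If its homology in positive degrees is finite-dimensional, then that homology is zero.

\begin{prop}\label{prop:exact}
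The complex $M_\lambda(\Theta1_\nu)$ is exact for $\nu\ne\lambda$. Every $M_\lambda(x)$ is a free graded $A_\lambda$-module of finite rank.
\end{prop}
\begin{proof}
We first show that $C(R^\lambda_\beta)$ is exact for $\beta\ne0$, by induction on $|\beta|$. The layers \eqref{eq:layers} with $0<\gamma<\beta$ are exact by induction. So the cone $D$ of $C'_\beta\to C(T_\beta)$ is quasi-isomorphic to the finite-dimensional complex $C(R^\lambda_\beta)$. By Lemmas~\ref{lem:depth} and~\ref{lem:filt}, the $Z_\beta$-module
\[
D_k=C(T_\beta)_k\oplus(C'_\beta)_{k-1}
\]
is finitely generated of depth at least $k-1$. The acyclicity lemma, applied to $(D_{j+1})_{j\ge0}$, gives $H_k(D)=0$ for $k\ge2$. Lemma~\ref{lem:low} covers $k=0,1$.

Next we show by induction that $\Tr(\check R^\lambda_\beta)$ is free, and that $C=C(\check R^\lambda_\beta)$ is exact for $\beta\neq0$. The case $\beta=0$ is clear. For $\beta\ne0$, the terms $C_k$ with $k\ge1$ are graded projective by Lemma~\ref{lem:red} and induction, hence free. We have $\kk\otimes_{A_\lambda}C=C(R^\lambda_\beta)$, so $\kk\otimes_{A_\lambda}C_{\ge1}$ has homology only in degree $1$. The minimal complex homotopy equivalent to $C_{\ge1}$ is therefore a free module in degree $1$. By Lemma~\ref{lem:low} this module is $C_0$, and $C$ is exact.

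Freeness for arbitrary $x$ now follows from Lemma~\ref{lem:red}.
\end{proof}

\begin{prop}\label{prop:char}
We have $P_\lambda=\sum_\beta t_{R^\lambda}(1_\beta)e^{\lambda-\beta}$. This series is a combination of the $\ch V_\nu$, $\nu\le\lambda$, with coefficients in $\bA$. The graded rank of $M_\lambda(x)$ is $\chi_\lambda([x])$.
\end{prop}
\begin{proof}
For $G=R$ or $T$, put $w^G_\zeta=(-1)^{|\zeta|}\sum_\beta t_G(\Theta^\zeta1_\beta)e^{-\beta}$. In $\cB$ we have the $q$-boson identity
\[
E_i^{(k)}F_i^{(k)}=q_i^{-2k^2}\sum_{m=0}^k\frac{(-1)^{k-m}}{(q_i^{-2})_{k-m}}F_i^{(m)}E_i^{(m)}.
\]
In $\Theta^\zeta$, move all the $E$'s to the right, rotate them to the front, and reorder the result as $\prod_iE_i^{(\zeta_i)}F_i^{(\zeta_i)}$. Each of the two reorderings contributes $q^{-\sum_{i<j}\zeta_i\zeta_j(\alpha_i,\alpha_j)}$, and the rotation replaces $\beta$ by $\beta-\zeta$. This gives
\[
w^G_\zeta=q^{-(\zeta,\zeta)}e^{-\zeta}\sum_{0\le\eta\le\zeta}\frac{w^G_\eta}{\prod_i(q_i^{-2})_{\zeta_i-\eta_i}},
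\]
which is the fermionic recursion of \cite{FFJMM}. Iterating it and comparing with \eqref{eq:P}, we get
\[
\sum_\zeta w^T_\zeta=N_0\,w^T_0,\qquad\sum_\zeta q^{2(\zeta,\lambda)}w^R_\zeta=N_\lambda\,w^R_0.
\]
The left sides are the generating series of the Euler characteristics of $C(T_\beta)$ and $C'_\beta$. They are equal, because the cone $D$ above is exact. So $w_0^T/w_0^R=N_\lambda/N_0$, and \eqref{eq:tT} gives the first claim.

Take a saturated $\pi$ containing $\lambda$. The graded rank of $M_\lambda$ defines a trace on $\SD(\pi)$, whose values on the $1_\mu$ are the coefficients of $P_\lambda$. An $\alpha_i$-string meets $W\pi$ in a finite set. Over $\mathbb Q(q)$, the quotient of $\UD(\mathfrak{sl}_2)$ supported on such a set is split semisimple, so any trace on it is a combination of characters. Hence $P_\lambda$ is $W$-invariant. It is supported in $\lambda-Q_+$, so it expands in the $\ch V_\nu$ by induction on $|\lambda-\nu|$. Our trace agrees with $\chi_\lambda$ on the $1_\mu$, and therefore everywhere by Lemma~\ref{lem:red}.
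\end{proof}

\section{Grothendieck algebras and 2HOM-spaces}\label{sec:main}

\subsection{Closing diagrams}
Let $P\colon\kappa\to\mu$ and $f\colon P\to xP$. Joining the two copies of $P$ around the region $\kappa$ gives the {\em closure}
\[
c(f)\colon\ 1_\mu\to PP^*\xrightarrow{fP^*}xPP^*\to x.
\]
The cups and caps add $(\kappa-\mu,\kappa+\mu)$ to the degree. By adjunction, such closures span the part of $\HOM(1_\mu,x)$ which lies in the ideal generated by $1_\kappa$.

Let $\lambda$ be maximal in $\pi$. By \eqref{eq:top} and isotopy invariance, closure defines a natural map $c\colon M_\lambda\to L_\pi$ which commutes with rotation. In $\Scat(\pi)/(1_\lambda)$ the class of each $1_{w\lambda}$ vanishes by Lemma~\ref{lem:alg}. So $1_{w\lambda}=0$ there, by the Krull--Schmidt property. We obtain an exact sequence
\begin{equation}\label{eq:seq}
M_\lambda\xrightarrow{c}L_\pi\to L_{\pi\setminus\lambda}\to0.
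\end{equation}

\begin{lem}\label{lem:H1}
For $\nu\in\pi$ we have $H_1(L_\pi(\Theta1_\nu))=0$.
\end{lem}
\begin{proof}
First consider $L=\HOM_\Ucat(1_\nu,-)$. Identify $L(\cF_i\cE_i1_\nu)$ with $\END(\cE_i1_\nu)$, and let $\xi_{i,s}$ be the strand with $s\ge0$ dots. These elements generate over $\END(1_\nu)$, and $\partial\xi_{i,s}=b_{i,s}$. As $\nu$ is dominant, these bubbles are among the free generators in (U2). So the $1$-cycles are generated by the Koszul relations
\[
b_{j,t}\,\xi_{i,s}-b_{i,s}\,\xi_{j,t}.
\]
For $i\ne j$ this is, up to sign, the boundary of two dotted cups placed side by side. For $i=j$, let $g$ be a symmetric polynomial in two variables. The endomorphism $g(x_1,x_2)\psi=\pm\psi x_1g\psi$ of $\cE_i^21_\nu$ defines an element of $L(\cF_i^{(2)}\cE_i^{(2)}1_\nu)$. Its boundary is a dotted curl. By the curl relation and (U2), up to nonzero scalars this curl is
\[
\Res_u\frac{g(u,x)\,b_i^{\nu+\alpha_i}(u)}{u-x}=\Res_u\,(u-x)\,g(u,x)\,b_i^\nu(u),
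\]
where $\Res_u$ is the coefficient of $u^{-1}$. Taking $(u-x)g=u^tx^s-u^sx^t$ gives the required relation. Thus $H_1(L(\Theta1_\nu))=0$.

Let $N$ be the kernel of $L\to L_\pi$. By the long exact sequence, it remains to show that $H_0(N(\Theta1_\nu))=0$. The space $N(1_\nu)$ is spanned by closures of endomorphisms of $1$-morphisms $P\colon\kappa\to\nu$ with $\kappa\notin W\pi$. Such a $\kappa$ is not a weight of $V_\nu$, so $P^*=0$ in $\cV_\nu$. Hence the identity of $P$ is a sum of maps factoring through $1$-morphisms $\cF_iP'$. By isotopy we may assume that $P=\cF_iP'$. The outermost cap then exhibits the closure as the boundary of an element of $N(\cF_i\cE_i1_\nu)$.
\end{proof}

\begin{prop}\label{prop:inj}
The map $c$ in \eqref{eq:seq} is injective. For $\nu\in\pi$, the complex $L_\pi(\Theta1_\nu)$ has no homology in positive degrees.
\end{prop}
\begin{proof}
Fix $\mu\in X$. We prove both claims at all weights $\ge\mu$, by induction on the size of $\{\lambda\in\pi:\lambda\ge\mu\}$. There is nothing to prove if this set is empty, and $M_\lambda$ vanishes at these weights unless $\lambda\ge\mu$. So let $\lambda\ge\mu$ be maximal in $\pi$. The kernel $K$ and the image $J$ of $c$ are cyclic functors.

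Suppose that $K(1_\nu)\ne0$ for some $\nu\ge\mu$, and choose $\nu$ maximal. By Lemma~\ref{lem:red}, $K$ kills every word with a label $>\nu$. The weight $\nu$ is dominant, since otherwise $1_\nu$ is a summand of some $\cF_i\cE_i1_\nu$ up to shift. Also $\nu\ne\lambda$, because $M_\lambda(1_\lambda)=A_\lambda=L_\pi(1_\lambda)$. So $\nu\in\pi\setminus\lambda$.

The complex $K(\Theta1_\nu)$ is $K(1_\nu)$ in degree zero, and $M_\lambda(\Theta1_\nu)$ is exact by Proposition~\ref{prop:exact}. Hence $K(1_\nu)\cong H_1(J(\Theta1_\nu))$. Consider the exact sequence
\[
H_2(L_{\pi\setminus\lambda}(\Theta1_\nu))\to H_1(J(\Theta1_\nu))\to H_1(L_\pi(\Theta1_\nu)).
\]
Its first term vanishes by induction and its last by Lemma~\ref{lem:H1}. This is a contradiction. By Lemma~\ref{lem:red}, $K$ therefore vanishes at all weights $\ge\mu$.

For $\mu\le\nu\ne\lambda$ it follows that $L_\pi(\Theta1_\nu)\to L_{\pi\setminus\lambda}(\Theta1_\nu)$ is a quasi-isomorphism. The complex $L_\pi(\Theta1_\lambda)$ is concentrated in degree zero. This proves the second claim.
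\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\g$ be any symmetrizable Kac--Moody algebra, $\kk$ any field and $\pi$ any saturated set.
\begin{enumerate}
\item The natural map $\gamma_S\colon\SD(\pi)\to K_0(\ScatD(\pi))$ is an isomorphism of $\mathbb Z[q,q^{-1}]$-algebras.
\item For $x,y\colon\mu\to\mu'$ in $\ScatD(\pi)$, the space $\HOM(x,y)$ has a finite filtration with one layer for each $\lambda\in\pi$ with $\lambda\ge\mu$. That layer is $q^{(\lambda-\mu,\lambda+\mu)}M_\lambda(x^*y)$, which is a free $A_\lambda$-module of finite rank.
\item The map $\gamma_S$ is an isometry: $\dim_q\HOM(x,y)=\langle[x],[y]\rangle_\pi$.
\end{enumerate}
\end{thm}
\begin{proof}
Idempotents lift along surjections of finite-dimensional algebras. So $K_0(\dot\Ucat)\to K_0(\ScatD(\pi))$ is onto, and $\gamma_S$ is onto by (U1). An element of its kernel acts by zero on $K_0(\dot\cV_\lambda)$ for every $\lambda\in\pi$. It is therefore zero by (U3) and Lemma~\ref{lem:alg}. This proves (1).

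We have $\HOM(x,y)\cong L_\pi(x^*y)$. Remove the elements $\lambda\ge\mu$ from $\pi$ one at a time, always choosing a maximal one. At the end $1_\mu=0$. By \eqref{eq:seq} and Proposition~\ref{prop:inj}, the successive kernels are the stated layers. They are free by Proposition~\ref{prop:exact}, which proves (2). Proposition~\ref{prop:char} gives their ranks, and (3) follows.
\end{proof}

\section{The 2-representation of $\Scat(n,d)$}\label{sec:bim}

Let $\g=\mathfrak{gl}_n$, with the parameters of \cite{MSV}, so that $Q_{i,i+1}(u,v)=\pm(u-v)$. The objects of $\Scat(n,d)$ are the compositions $\mu=(\mu_1,\dots,\mu_n)$ of $d$. The 2-functor $\fbim$ of \cite{KL3} and \cite[\S4]{MSV} sends $\mu$ to
\[
H_\mu=\kk[z_1,\dots,z_d]^{S_{\mu_1}\times\dots\times S_{\mu_n}}
\]
and sends $1$-morphisms to bimodules. It commutes with the 2-functors $\mathcal I_{n,m}\colon\Scat(n,d)\to\Scat(m,d)$, $m\ge n$, which append zeros to the labels.

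Let $p_i(u)$ be the monic polynomial whose roots are the $\mu_i$ variables of the $i$th block. In this section we rescale the series $b_i^\mu(u)$ to be monic. Then $\fbim(b_i^\mu)=p_i/p_{i+1}$ by \cite[\S4.3]{MSV}.

\begin{lem}\label{lem:zero}
If $\mu_n=0$, then $\fbim\colon\END_{\Scat(n,d)}(1_\mu)\to H_\mu$ is an isomorphism.
\end{lem}
\begin{proof}
Put $y_i^\mu=b_i^\mu b_{i+1}^\mu\cdots b_{n-1}^\mu$, a series with leading term $u^{\mu_i}$. We show by descending induction on $i$ that it is a polynomial, for all such $\mu$. We start with $y_n^\mu=1$.

Assume the claim for $i+1$. Then $y_{i+1}^\mu(x)=0$ on $\cE_i1_\mu$. This is trivial if $\cE_i1_\mu=0$, as happens for $i=n-1$. Otherwise it follows from the identity $y^\mu_{i+1}(u)=(u-x)\,y_{i+1}^{\mu+\alpha_i}(u)$ given by (U2). Closing the strand with $s$ extra dots, we get $\Res_uu^sy^\mu_{i+1}b_i^\mu=0$ for all $s\ge0$. So $y_i^\mu$ is a polynomial.

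The $d$ non-leading coefficients of the $y_i^\mu$ generate $\END(1_\mu)$. They map to those of the $p_i$, which freely generate $H_\mu$.
\end{proof}

\begin{thm}
For all $n\ge2$ and $d$, the 2-functors $\fbim$ and $\mathcal I_{n,m}$ are faithful. The algebra $\END_{\Scat(n,d)}(1_\mu)$ is the subalgebra of $H_\mu$ generated by the coefficients of the series $p_i/p_{i+1}$. The 2-functor $\fbim$ is full if and only if $n>d$.
\end{thm}
\begin{proof}
The partitions of $d$ above $(\mu,0)$ are the $(\lambda,0)$ with $\lambda\ge\mu$. So the filtrations of $\END(1_\mu)$ and $\END(1_{(\mu,0)})$ in Theorem~\ref{thm:main} have the same index set, and $\mathcal I_{n,n+1}$ respects them. The algebra $\check R^{(\lambda,0)}_{\lambda-\mu}$ is obtained from $\check R^\lambda_{\lambda-\mu}$ by adjoining $\lambda_n$ central variables. On each layer, $\mathcal I_{n,n+1}$ is the corresponding extension of scalars of cocenters, which is injective. Hence $\mathcal I_{n,n+1}$ is injective on $\END(1_\mu)$. By Lemma~\ref{lem:zero}, so is $\fbim$. This gives the description of $\END(1_\mu)$.

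The kernel and cokernel of $\HOM(1_\mu,x)\to\HOM(H_\mu,\fbim(x))$ are cyclic functors. By Lemma~\ref{lem:red} and adjunction, faithfulness and fullness can therefore be tested on the algebras $\END(1_\mu)$. So $\fbim$ is faithful. It factors through $\mathcal I_{n,m}$, which is then faithful too.

If $n>d$, then for every $\mu$ some $p_j$ equals $1$, so the ratios generate $H_\mu$. If $n\le d$, choose $\mu$ with no zero entry. In degree $2$, the algebra $\END(1_\mu)$ has dimension at most $n-1$, while $H_\mu$ has dimension $n$.
\end{proof}

Fullness for $n>d$ can also be deduced from Webster's theorem~\cite{W2}.

\begin{rem}
The theorem gives $\END(1_\mu)\cong H_\mu$ whenever $\mu$ has a zero entry, as predicted after \cite[Conjecture 5.5]{MSV}. For $n=d=2$ it gives
\[
\END(1_{(1,1)})=\kk+(z_1-z_2)\,\kk[z_1,z_2],\qquad\END(\cE_11_{(1,1)})=\kk[z_1,z_2].
\]
The first algebra has graded dimension $1+q^2/(1-q^2)^2$, whose two terms come from $\lambda=(1,1)$ and $\lambda=(2,0)$. The second is not a finitely generated module over the first, so \cite[Conjecture 5.6]{MSV} fails. The first is also larger than $\kk[z_1-z_2]$, so the functor $\Sigma_{2,2}$ of \cite[\S6]{MSV} is not full, contrary to what is stated there. Our proof of Theorem~\ref{thm:main} does not use that functor.
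\end{rem}

\end{document}
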